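\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{Six involutions can generate the mapping class group\\ with growth rate arbitrarily close to $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}
\maketitle

\begin{abstract}
Let $\Mod_g$ be the mapping class group of the closed surface of genus $g$, and let $\ent(\Mod_g)$ be the logarithm of its infimal exponential growth rate. Farb asked in \cite{Fa} for explicit bounds on $\ent(\Mod_g)$ and for its behavior as $g\to\infty$. We first prove that $\ent(\Mod_g)\geq c\,g^{-16}$. Our main result is that there is no positive lower bound independent of the genus: for every $\epsilon>0$, and for all $g$ in an infinite arithmetic progression, $\Mod_g$ has a generating set of $6$ involutions with growth rate less than $1+\epsilon$. By contrast, we show that the entropy of the Torelli group is comparable to $\log g$.
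\end{abstract}

\section{Introduction}

Write $\Sigma_g$ for the closed oriented surface of genus $g\geq 3$ and $\Mod_g$ for its mapping class group. If $S$ is a finite generating set of a group $G$, let $\beta_S(\ell)$ be the number of elements of word length at most $\ell$. The associated {\em entropies} are
$$\ent(G,S)=\lim_{\ell\to\infty}\frac{\log\beta_S(\ell)}{\ell}\qquad\text{and}\qquad \ent(G)=\inf_S\ \ent(G,S).$$

Let us review what is known about $\ent(\Mod_g)$. It is positive, because $\Mod_g$ maps onto $\Sp(2g,\mathbb{Z})$, which has positive entropy by Eskin--Mozes--Oh \cite{EMO}. Anderson--Aramayona--Shackleton \cite{AAS} recorded this and treated several related groups. Mangahas \cite{Ma} found a positive lower bound, depending only on the surface, for all finitely generated subgroups that are not virtually abelian. Her argument passes to a subgroup whose index is exponential in $g^2$.

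The known upper bounds are constants. Wajnryb's two generators \cite{Wa} give $\ent(\Mod_g)\leq\log 3$, and Korkmaz's three involutions \cite{Ko} give $\log 2$ for $g\geq 8$. Rafi--Tao \cite{RT} bounded the entropy of the Lickorish generators independently of $g$.

Small positive entropy has been found in other groups. Grigorchuk--de la Harpe \cite{GH} gave a sequence of linear groups whose entropies tend to zero, and Wilson \cite{Wi} gave a group of exponential growth and zero entropy. Mangahas observed that her bound for {\em subgroups} of $\Mod_g$ must depend on $g$. Closest to our subject is recent work of Sauer--Schesler \cite{SS}, who show that the entropies of ${\rm Aut}(F_n)$ and of elementary matrix groups tend to zero along a sequence of ranks. These groups have large symmetric or alternating subgroups permuting a basis. No such subgroup permutes the handles of $\Sigma_g$, since finite subgroups of $\Mod_g$ have order at most $84(g-1)$.

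In \cite[\S3]{Fa}, Farb poses the problem of bounding $\ent(\Mod_g)$ explicitly and of finding its asymptotics, and those of the entropy of the Torelli group, as $g\to\infty$. The results above leave open even whether $\ent(\Mod_g)$ stays away from zero. We show first that it cannot decay quickly.

\begin{theorem}[A polynomial lower bound]\label{lower}
There is a constant $c>0$ such that $\ent(\Mod_g)\geq c\,g^{-16}$ for all $g\geq 3$.
\end{theorem}

Our main theorem says that the entropy does become small, and that boundedly many involutions are enough to see this.

\begin{theorem}[Involutions with slow growth]\label{main}
There is a constant $C$ with the following property. Let $N\geq 16$ be a multiple of $4$, and suppose that $g\equiv 1 \pmod{N!}$ and $g>7(N!)^3$.
\begin{enumerate}
\item[(a)] $\Mod_g$ is generated by a set $S$ of $N/4+2$ involutions with $\ent(\Mod_g,S)\leq C(\log N)/N$.
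\item[(b)] If $N$ is a power of $2$, then $\Mod_g$ is generated by a set $S$ of $6$ involutions with $\ent(\Mod_g,S)\leq CN^{-0.26}$.
\end{enumerate}
\end{theorem}

Taking $g=7(N!)^3+1$ in (a) gives the following.

\begin{corollary}[No bound independent of genus]\label{cor}
We have $\liminf_{g\to\infty}\ent(\Mod_g)=0$. More precisely, there is a constant $C'$ such that $\ent(\Mod_g)\leq C'(\log\log g)^2/\log g$ for infinitely many $g$.
\end{corollary}

Theorem \ref{main} rests on the method of Brendle--Farb \cite{BF}, which builds on work of Luo and Harer. They use symmetries of the surface to carry a few mapping classes everywhere. They also encode a difference of twists in a single new involution, by shifting parentheses in
\begin{equation}\label{shift}
\Phi\,(\rho\,\Phi^{-1}\rho)=(\Phi\,\rho\,\Phi^{-1})\,\rho\qquad(\rho^2=1),
\end{equation}
and they recover twists from differences by the lantern relation. We follow this plan with a large symmetric group in place of their dihedral group. We then generate the symmetric group so inefficiently that a word can only rarely make two conjugates of the element (\ref{shift}) interact.

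\bigskip
\noindent{\bf Remarks.}
\begin{enumerate}
\item We do not determine the full asymptotics requested by Farb. In particular, we do not know whether $\ent(\Mod_g)\to 0$ along all genera; see \S\ref{final}.
\item Entropy cannot increase in a quotient, so the upper bounds also hold for $\Sp(2g,\mathbb{Z})$.
\item The Torelli group behaves in the opposite way. Its entropy is comparable to $\log g$ (Proposition \ref{torelli}).
\end{enumerate}

\section{Proof that the entropy is at least $c\,g^{-16}$}

Fix a finite generating set $S$ of $\Mod_g$. All implied constants in this section are independent of $g$ and $S$. The new ingredient is the following lemma, which replaces the passage to a subgroup of finite index.

\begin{lemma}[A short element of infinite order]\label{short}
Some element of length $O(g^{14})$ has infinite order.
\end{lemma}

\begin{proof}
Let $V_\lambda$ be the irreducible representation of $\Sp(2g,\mathbb{C})$ indexed by the partition $\lambda$, so that $H=V_1$ is the homology of $\Sigma_g$. Recall that $H\otimes V_\lambda$ is the sum of the $V_\mu$, where $\mu$ has at most $g$ rows and differs from $\lambda$ by one box. Put
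$$U=V_\emptyset\oplus 2(V_1\oplus V_2\oplus V_{1,1}\oplus V_{2,1}).$$
The multiplicities of $V_\emptyset,V_1,V_2,V_{1,1},V_{2,1}$ in $H\otimes U$ are $2,5,4,4,4$. Hence $H\otimes U=2U\oplus U'$, where $U'$ contains $V_1$. Therefore $U'\otimes U=V_\emptyset\oplus E$ for a representation $E$ of dimension $D=O(g^7)$. The characters are real on $\Mod_g$ and satisfy
$$1+\chi_E=(\chi_H-2)\,\chi_U^2.$$
A periodic mapping class $f\neq 1$ is represented by a diffeomorphism of finite order, whose fixed points all have index $1$. The Lefschetz formula gives $\chi_H(f)\leq 2$, and so $\chi_E(f)\leq -1$.

Suppose that every element of length at most $(D+1)^2$ is periodic. Let $\mathcal{B}$ be the ball of radius $D+1$. It has at least $D+2$ elements, since $\Mod_g$ is infinite. Let $P\in{\rm End}(E)$ be the average of the elements of $\mathcal{B}$. A product of $j\geq 1$ independent uniformly random elements of $\mathcal{B}$ is trivial with probability at most $1/|\mathcal{B}|$. Thus
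$$\tr(P^j)\leq -1+\frac{D+1}{|\mathcal{B}|}<0\qquad\text{for }1\leq j\leq D+1.$$
It follows that the coefficient of $t^{D+1}$ in
$$\det(1-tP)=\exp\Big(-\sum_{j\geq 1}\tr(P^j)\,t^j/j\Big)$$
is positive. This is impossible for a polynomial of degree at most $D$.
\end{proof}

The rest of the proof is Mangahas's ping-pong argument \cite{Ma}, with constants that are now known to be uniform. We use four published facts. Here $d_Y$ is the subsurface projection distance, and translation lengths are stable ones.
\begin{enumerate}
\item[(i)] There is $c_0>0$ such that a pseudo-Anosov class of any orientable surface $Y$ of finite type has translation length at least $c_0/\chi(Y)^2$ on the curve graph of $Y$ (\cite{GT}; see \cite{Ma} for the two sporadic surfaces).
\item[(ii)] The curve graphs of the $\Sigma_g$ are $\delta$-hyperbolic for a single $\delta$ \cite{HPW}.
\item[(iii)] Suppose that two loxodromic isometries of a $\delta$-hyperbolic space have different pairs of endpoints and translation lengths greater than $10^4\delta$. After inverting one or both if necessary, they generate a free semigroup \cite[\S11]{BrF}.
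\item[(iv)] If $Y,Y'$ are overlapping subsurfaces and the curve $x$ projects to both, then $d_Y(x,\partial Y')\geq 10$ implies $d_{Y'}(x,\partial Y)\leq 4$. This is Behrstock's inequality with Leininger's constants; see \cite{Ma}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{lower}]
Take $f$ from Lemma \ref{short} and fix $K>\max(100,10^4\delta)$. We claim that some power $\phi=f^k$ with $k=O(g^2)$ preserves a connected essential subsurface $Y$, possibly an annulus or $\Sigma_g$ itself, and has translation length at least $K$ on its curve graph.

Cut $\Sigma_g$ along the canonical reduction system of $f$. The first return time of a component $Y$ is at most $(2g-2)/|\chi(Y)|$. If some first return map is pseudo-Anosov, the claim follows from (i). Otherwise each first return map has order at most $42|\chi(Y)|$, by Riemann--Hurwitz. Choose a reducing curve. Some $f^m$ with $m=O(g^2)$ is the identity on the one or two adjacent components. It twists a nonzero integer number of times about the curve, so the claim holds for the annulus around it.

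Suppose that $Y=\Sigma_g$. The stabilizer of the pair of endpoints of $\phi$ is virtually cyclic, so it misses some $s\in S$. Then (iii) applies to $\phi$ and $s\phi s^{-1}$.

Suppose instead that $Y\neq\Sigma_g$, and let $\alpha$ be a component of $\partial Y$. The orbit of $\alpha$ is infinite, so the ball of radius $3g-3$ moves $\alpha$ to at least $3g-2$ distinct curves. Two of these intersect. Hence $h(\alpha)$ intersects $\alpha$ for some $h$ of length at most $6g$, and $Y'=h(Y)$ overlaps $Y$. Put $\phi'=h\phi h^{-1}$.

Let $\mathcal{X}$ be the set of curves $x$ that project to $Y$ and satisfy $d_Y(x,\partial Y')\geq 10$, and define $\mathcal{X}'$ symmetrically. These sets are nonempty. A curve in $\mathcal{X}$ crosses $\partial Y'$ and so projects to both subsurfaces; the same holds for $\mathcal{X}'$. By (iv), the two sets are disjoint, and $\phi^j\mathcal{X}'\subset\mathcal{X}$ and $\phi'^j\mathcal{X}\subset\mathcal{X}'$ for $j\neq 0$. Thus $\phi$ and $\phi'$ freely generate a free group.

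In both cases, two elements of length at most $L=O(g^{16})$ generate a free semigroup. Hence $\ent(\Mod_g,S)\geq(\log 2)/L$.
\end{proof}

\section{Generating sets of small entropy}

We write $T_\gamma$ for the Dehn twist about $\gamma$. Mapping classes of a surface with boundary fix the boundary pointwise.

\subsection{Two lemmas on generation}

\begin{lemma}[Three normal generators]\label{three}
Let $Z$ have genus $h\geq 3$ and one boundary component. Then $M=\Mod(Z)$ is perfect, and it is generated by three elements, each of which normally generates $M$.
\end{lemma}

\begin{proof}
The group $M$ is generated by the Humphries twists $T_0,\ldots,T_{2h}$ \cite[\S4.4]{FM}. Here $T_1,\ldots,T_{2h}$ are the twists about a chain, while $T_0$ satisfies the braid relation with $T_4$ and commutes with the other $T_i$. These twists are conjugate, so each normally generates $M$, and their common class $t$ generates the abelianization. A lantern relation among nonseparating curves gives $4t=3t$. Thus $M$ is perfect.

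Put $R=T_1\cdots T_{2h}$. Then $RT_iR^{-1}=T_{i+1}$ for $1\leq i<2h$, so $T_0,T_1,R$ generate $M$. Modulo the normal closure of $R$ we have $T_1=\cdots=T_{2h}$. There $T_0$ both commutes and braids with $T_4$, and so equals it. The quotient is cyclic, hence trivial.
\end{proof}

Let $G\leq\Mod_g$. Call a compact connected subsurface $W$ {\em full} if $G$ contains every mapping class supported in $W$. Capping a boundary component with a disk in $\Sigma_g$ preserves fullness. The next lemma is a form of the standard generation theorem.

\begin{lemma}[Adding a band]\label{band}
Let $W$ be full and of genus at least $2$. Suppose that $T_\gamma\in G$ and that $\gamma\cap W$ is a single arc which does not separate $W$. Then the union $W'$ of $W$ with a thin band along $\gamma\setminus W$ is full.
\end{lemma}

\begin{proof}
Say $W'$ has genus $k$ and $m$ boundary components. We use the usual generators of $\Mod(W')$; see \cite[\S4.4]{FM} or \cite{LP}. The surface $W'$ is a regular neighborhood of a chain $y_1,\ldots,y_{2k-1}$ together with disjoint curves $x_1,\ldots,x_m$, each of which meets $y_1$ once and misses the other $y_i$. The generators are the twists about these curves and about one more curve, which lies in a neighborhood of $x_1\cup y_1\cup y_2$.

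Let $\eta$ be the cocore of the band; it is a nonseparating arc in $W'$. If its ends lie on different boundary components, then by change of coordinates we may assume that $\eta$ crosses $x_m$ once and misses the other generating curves. If its ends lie on one component, we may assume the same with $y_{2k-1}$ in place of $x_m$.

Hence $\Mod(W')$ is generated by $\Mod(W)$ and one twist $T_{\gamma_0}$, where $\gamma_0$ runs once along the band and meets $W$ in a nonseparating arc. Two nonseparating arcs with the same endpoints differ by an element of $\Mod(W)$. So $T_{\gamma_0}$ is conjugate to $T_\gamma$ by an element of $G$.
\end{proof}

\subsection{Generating with a symmetric group and differences}

Let $\Omega=\{1,\ldots,N\}$ and $Q=\Sym(\Omega)$. A {\em label} is an ordered $4$-tuple $I=(I_1,I_2,I_3,I_4)$ of distinct points of $\Omega$. We write $I^*=(I_2,I_1,I_3,I_4)$.

\begin{proposition}[A symmetric generating set]\label{symmetric}
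Let $N$ and $g$ be as in Theorem \ref{main}. There are an embedding $Q\leq\Mod_g$ and elements $\Phi_I\in\Mod_g$, one for each label, such that:
\begin{enumerate}
\item[(1)] $p\,\Phi_I\,p^{-1}=\Phi_{pI}$ for all $p\in Q$;
\item[(2)] $\Phi_I$ and $\Phi_{I'}$ commute whenever $I$ and $I'$ have no entry in common;
\item[(3)] $\Mod_g$ is generated by $Q$ and the differences $U_I=\Phi_I\Phi_{I^*}^{-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\em Step 1: the surface.}
Put $r=N!-1$, and define $h$ by $g-1=N!\,(r+h-1)$. The hypothesis on $g$ gives $h\geq 6(N!)^2$. Build a closed surface of genus $r$ in the standard way from a disk, $2r$ bands and a second disk. Now replace the first disk by a surface $Z$ of genus $h$ with one boundary component.

Map the fundamental group of the result onto $Q$ as follows. Kill $\pi_1(Z)$ and one band from each of the $r$ dual pairs, and send the other $r$ bands to the $r$ nontrivial elements of $Q$. The associated regular cover has genus $g$, and its deck group gives the embedding $Q\leq\Mod_g$.

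The preimage of $Z$ consists of copies $Z_q$, $q\in Q$, with $pZ_q=Z_{pq}$. We call them {\em cores}, and identify each with $Z$ by the covering map. The {\em color} of $Z_q$ is $q(1)\in\Omega$. The complement of the cores and the lifted bands is a union of disks.

Let $\Lambda$ be the graph whose vertices are the cores and whose edges are the $2r\,N!$ lifted bands. Every other vertex is adjacent to $Z_{\rm id}$, so we may fix a spanning star centered there.

\medskip
{\em Step 2: connecting curves.}
To each edge $e$ of $\Lambda$ we assign a closed edge path of length at most $3$. If $e$ is in the star, the path runs along $e$ and back. Otherwise it runs in the star from $Z_{\rm id}$ to one end of $e$, crosses $e$, and returns in the star.

We realize the projections of all these paths as disjoint simple closed curves in the base. Give each passage through a band its own strand. It remains to join prescribed pairs of points of $\partial Z$ by disjoint arcs, and there are at most $6(N!)^2\leq h$ pairs. We draw the arcs one at a time so that their complement in $Z$ stays connected. This is possible because any two boundary points of a connected surface of positive genus are joined by a nonseparating arc, and cutting along it lowers the genus by at most one.

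The resulting curves have trivial monodromy. Their lifts to $\Sigma_g$ are the {\em connecting curves}. They are pairwise disjoint, $Q$ permutes them freely, and each meets at most three cores. For each edge $e$, one of them, $\gamma_e$, follows the path assigned to $e$. Since the arcs in a core have connected complement, we also have:
\begin{itemize}
\item[$(*)$] for each arc of a connecting curve in a core, some simple closed curve in that core crosses this arc once and misses all the other arcs.
\end{itemize}

\medskip
{\em Step 3: the elements $\Phi_I$.}
In each $Q$-orbit of connecting curves choose a curve $\gamma$. Choose a label $\lambda(\gamma)$ whose first three entries include the colors of all cores met by $\gamma$, and set $\lambda(p\gamma)=p\lambda(\gamma)$. Define
$$C_I=\prod_{\lambda(\gamma)=I}T_\gamma .$$

Next let $J_i=(i,i+1,i+2,1)$ for $2\leq i\leq N-2$. By Lemma \ref{three} we can choose elements $f_{J_i}$ that generate $M=\Mod(Z)$, each of which normally generates $M$. Put $f_J=1$ for all other labels $J$. Let $F_I$ act on each core $Z_q$ as $f_{q^{-1}I}$, and trivially outside the cores. Then $F_I$ is supported in the cores of color $I_4$. Set
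$$\Phi_I=C_IF_I .$$

Property (1) holds by construction. The $C_I$ commute with one another. The elements $F_I$ and $F_{I'}$ commute if $I_4\neq I'_4$, and $C_I$ commutes with $F_{I'}$ if $I'_4\notin\{I_1,I_2,I_3\}$. This proves (2), and shows that
$$U_I=(C_IC_{I^*}^{-1})(F_IF_{I^*}^{-1}).$$
Let $G$ be the group generated by $Q$ and the $U_I$.

\medskip
{\em Step 4: every core is full.}
Consider only the labels with $I_4=1$. For these, the factors $C_IC_{I^*}^{-1}$ commute with one another and with all the factors $F_{I'}F_{I'^*}^{-1}$. So $G$ contains the commutator subgroup of the group generated by the latter factors. That group is the image of the subgroup $V\leq\prod_{q(1)=1}M$ generated by the tuples
$$v_I=\big(f_{q^{-1}I}\,f_{q^{-1}I^*}^{-1}\big)_q .$$
Let $\pi_q:V\to M$ be the coordinate projections. We have $\pi_{\rm id}(v_{J_i})=f_{J_i}$, so $\pi_{\rm id}$ is onto.

Suppose that $q(1)=1$ and that $q^{-1}$ takes every $J_i$ to some $J_j$ or $J_j^*$. Looking at the first two entries, we see that $q$ restricts to an automorphism of the path $2,3,\ldots,N-1$. Hence it fixes $N$. Since $J_{N-2}$ is the only $J_i$ containing $N$, the edge $\{N-2,N-1\}$ is preserved, and so $q={\rm id}$.

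Thus for each $q\neq{\rm id}$ some $v_{J_i}$ lies in $\ker\pi_q$. The normal subgroup $\pi_{\rm id}(\ker\pi_q)$ of $M$ contains $f_{J_i}$, and so equals $M$. We finish with the standard argument for subdirect products of perfect groups. An iterated commutator of all the subgroups $\ker\pi_q$, $q\neq{\rm id}$, lies in their intersection and in $[V,V]$. As $M$ is perfect, $\pi_{\rm id}$ maps it onto $M$. Therefore $Z_{\rm id}$ is full, and by symmetry so is every core.

\medskip
{\em Step 5: $G$ contains the twist about each connecting curve.}
By Step 4, $G$ contains every $F_I$, and hence every $C_IC_{I^*}^{-1}$. Let $\gamma$ be a connecting curve with label $I$. By $(*)$, some curve $x$ in a core meets $\gamma$ once and misses the other connecting curves. Conjugating $T_x\in G$ by $C_IC_{I^*}^{-1}$ gives
$$T_\gamma T_xT_\gamma^{-1}=T_x^{-1}T_\gamma T_x\in G .$$
So $T_\gamma\in G$.

\medskip
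{\em Step 6: $\Sigma_g$ is full.}
We enlarge a full subsurface $W$, starting with $W=Z_{\rm id}$ and adding the edges of $\Lambda$ one at a time, those of the star first.

Let $e$ be an edge of the star, leading to a new core $Z_q$. The curve $\gamma_e$ meets each of $W$ and $Z_q$ in one nonseparating arc. Choose a chain $y_1,\ldots,y_{2h}$ in $Z_q$ such that $y_1$ meets $\gamma_e$ once and the other $y_i$ miss it. Apply Lemma \ref{band} successively to $\gamma_e,y_1,\ldots,y_{2h}$. Each $y_i$ meets the surface obtained so far in one arc, which is nonseparating because the preceding curve crosses it once.

The complement of the chain in $Z_q$ is an annulus, which $\gamma_e$ cuts into two disks. One of them, together with the strip between the two strands of $\gamma_e$, is a disk capping a boundary component of our full surface. After capping, that surface is isotopic to $W\cup e\cup Z_q$.

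Once the star is included, let $e$ be any other edge. Then $\gamma_e\cap W$ is a single arc, which is nonseparating by $(*)$. Lemma \ref{band} shows that $W\cup e$ is full. When all edges have been added, only disks remain. Hence $G=\Mod_g$.
\end{proof}

\subsection{Generating the symmetric group slowly}

A {\em conveyor} consists of a finite set $X$, two distinct points $A,B\in X$, and a set $\cA$ of involutions of $X$ generating a transitive group. We require that exactly one element $a\in\cA$ moves $A$, and we put $A'=aA$.

Given a word $w=s_1\cdots s_\ell$ in $\cA$, the {\em trajectory} of $x\in X$ is the sequence $x,\ s_1x,\ s_2s_1x,\ldots$. Delete from it all terms other than $A$ and $B$. Each pair of unequal consecutive terms that remains is a {\em traverse}. Let $t(w)$ be the total number of traverses of all $|X|$ trajectories. The conveyor has {\em rate} $\tau$ if $t(w)\leq\tau\ell+O(1)$, with a constant independent of $w$.

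Counting traverses to bound growth is a technique of Bartholdi--Nekrashevych--Zheng \cite{BNZ}, related to the inverted orbits of Bartholdi--Erschler \cite{BE}. Part (b) below is Grigorchuk's contraction argument \cite{Gr}, with weights as in Bartholdi \cite{Ba}.

\begin{lemma}[Two slow conveyors]\label{conveyors}
\mbox{}
\begin{enumerate}
\item[(a)] For $m\geq 2$ there is a conveyor with $|X|=m$, with $m-1$ involutions, and of rate $2/(m-1)$.
\item[(b)] For $n\geq 2$ there is a conveyor with $|X|=2^n$, with $3$ involutions, and of rate $2(5/6)^{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take the adjacent transpositions of $\{1,\ldots,m\}$, with $A=1$ and $B=m$. A letter moves two points by one step each, and a traverse takes at least $m-1$ steps.

For (b), let Grigorchuk's generators act on binary strings by
$$\begin{array}{llll}
a(0x)=1x, & b(0x)=0a(x), & c(0x)=0a(x), & d(0x)=0x,\\
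a(1x)=0x, & b(1x)=1c(x), & c(1x)=1d(x), & d(1x)=1b(x).
\end{array}$$
They act transitively on $X=\{0,1\}^n$ and satisfy $a^2=b^2=c^2=d^2=bcd=1$. Take $\cA=\{a,b,c\}$, $A=1^n$ and $B=1^{n-1}0$. Note that $b,c,d$ fix both $A$ and $B$.

For a word $w$ in $a,b,c,d$, write $t_n(w)$ for the number of traverses on strings of length $n\geq 1$. Give the letters $a,b,c,d$ the weights $3,3,2,1$, and let $\|w\|$ be the total weight of $w$. Multiplying out each block of letters $b,c,d$ leaves $t_n(w)$ unchanged and does not increase $\|w\|$. So we may assume that
$$w=v_0\,a\,v_1\,a\cdots a\,v_k,\qquad v_i\in\{1,b,c,d\}.$$
We do not cancel adjacent letters $a$.

Deleting the first digit turns the trajectory of a string beginning with $\epsilon\in\{0,1\}$ into a trajectory, with repetitions, of a word $w_\epsilon$ that is read off from the table. For $n\geq 2$, this deletion takes $A$ and $B$ to the corresponding strings of length $n-1$. Therefore
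$$t_n(w)\leq t_{n-1}(w_0)+t_{n-1}(w_1).$$
The letters $v_i=b,c,d,1$ contribute weights $5,4,3,0$ to $w_0$ and $w_1$ together. In each case this is at most $\frac56(3+\|v_i\|)$. Hence
$$\|w_0\|+\|w_1\|\leq\tfrac56\,(\|w\|+3).$$
Finally, $t_1(w)$ is twice the number of letters $a$, so $t_1(w)\leq\frac23\|w\|$. Induction gives $t_n(w)\leq\frac23(5/6)^{n-1}\|w\|+O(2^n)$. Since $\|w\|$ is at most three times the length of $w$, the lemma follows.
\end{proof}

Given a conveyor with $N=4|X|$, identify $\Omega$ with $X\times\{1,2,3,4\}$, and write $x_i$ for $(x,i)$. Let $\cA$ act on the first coordinate, and define two more involutions
$$\rho=(B_1\ B_2),\qquad \sigma=(A_2\ A_3)(A'_2\ A'_4)(A_4\ A'_3).$$

\begin{lemma}[Generators for $Q$]\label{sym}
The set $\cA\cup\{\rho,\sigma\}$ generates $\Sym(\Omega)$.
\end{lemma}

\begin{proof}
Call two points equivalent if they are equal or their transposition lies in the group generated. This is an invariant equivalence relation. From $\rho$ and transitivity we get $x_1\sim x_2$ for all $x\in X$. Applying $\sigma$ gives $A_1\sim A_3$ and $A'_1\sim A'_4$. Hence $x_1,\ldots,x_4$ are equivalent for every $x$.

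Applying $\sigma$ to $A_1\sim A_4$ now gives $A_1\sim A'_3$. The class of $A_1$ is therefore preserved by $a$. It is also preserved by the other elements of $\cA$, which fix $A$. By transitivity it is all of $\Omega$.
\end{proof}

\subsection{Proof of the main result: the involutions grow slowly}

Take a conveyor of rate $\tau$ with $N=4|X|$, and take $Q$ and $\Phi_I$ from Proposition \ref{symmetric}. Let $I_0=(B_1,B_2,B_3,B_4)$, so that $\rho I_0=I_0^*$. Define the involution
$$\rho'=\Phi_{I_0}\,\rho\,\Phi_{I_0}^{-1}.$$
By (\ref{shift}) we have $\rho'=U_{I_0}\,\rho$. Put
$$S=\cA\cup\{\sigma,\rho,\rho'\}.$$
The group generated by $S$ contains $Q$ and $U_{I_0}$, and hence every $U_I$. So $S$ generates $\Mod_g$. We claim that
\begin{equation}\label{bound}
\ent(\Mod_g,S)\leq\tau\,\big(1+4\log N+\log(1+1/\tau)\big).
\end{equation}

Let $w=s_1\cdots s_k$ be a word in $S$ with $k\leq\ell$. Let $p_j\in Q$ be the product of its first $j$ letters, with each $\rho'$ replaced by $\rho$. Then
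\begin{equation}\label{product}
w=\Big(\prod_{j\,:\,s_j=\rho'}U_{p_{j-1}I_0}\Big)\,p_k,
\end{equation}
with the factors in order of increasing $j$.

Let $\widehat w$ be the word in $\cA$ obtained by deleting the letters $\rho,\rho'$ and replacing each $\sigma$ by $aa$. Its length is at most $2\ell$. Picture one box at each point of $X$, moving along its trajectory under $\widehat w$. After $j$ letters of $w$, say that the box at $x$ {\em contains} the label $p_j(x_1,x_2,x_3,x_4)$. At any one time, the labels in different boxes have no entry in common. The letters affect the labels as follows.
\begin{itemize}
\item A letter of $\cA$ moves the boxes and does not change their labels.
\item A letter $\rho$ or $\rho'$ changes the label $I$ of the box at $B$ to $I^*$. A letter $\rho'$ also contributes the factor $U_I$ to (\ref{product}). We say that this factor {\em belongs} to that box.
\item A letter $\sigma$ changes only the labels of the boxes at $A$ and $A'$. Both boxes visit $A$ during the corresponding subword $aa$.
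\end{itemize}

Divide the factors belonging to each box into {\em runs}, where two factors are in the same run if the box does not visit $A$ between them. A box makes at least two traverses between consecutive runs. So the total number of runs is at most $|X|+t(\widehat w)/2$. This is bounded by an integer $E=\tau\ell+O(1)$ that does not depend on $w$.

Throughout a run, the box contains $I$ or $I^*$ for one label $I$. All the factors in the run are thus $U_I$ or $U_{I^*}=U_I^{-1}$. Two runs that overlap in time belong to different boxes, so their factors commute by Proposition \ref{symmetric}(2).

Now sort the factors of (\ref{product}) by the starting times of their runs. This interchanges only factors from overlapping runs, and so it does not change the product. Inserting trivial factors if necessary, we obtain
$$w=U_{I^{(1)}}^{\,n_1}\cdots U_{I^{(E)}}^{\,n_E}\;p,\qquad p\in Q,\quad n_i\geq 0,\quad n_1+\cdots+n_E\leq\ell .$$
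There are fewer than $N^4$ labels, so
$$\beta_S(\ell)\leq N!\,N^{4E}\binom{\ell+E}{E}\leq N!\,\Big(\frac{e\,N^4(\ell+E)}{E}\Big)^{E}.$$
Letting $\ell\to\infty$ proves (\ref{bound}).

The conveyor of Lemma \ref{conveyors}(a) gives $N/4+2$ involutions and entropy $O((\log N)/N)$. For $N=2^{n+2}$, the conveyor of Lemma \ref{conveyors}(b) gives the six involutions $a,b,c,\sigma,\rho,\rho'$ and entropy $O(n(5/6)^n)$. Since $\log_2(6/5)>0.26$, this completes the proof of Theorem \ref{main}. \qed

\section{Final remarks}\label{final}

The {\em Torelli group} $\cI_g$ is the kernel of $\Mod_g\to\Sp(2g,\mathbb{Z})$. The order of magnitude of its entropy, which is also part of Farb's problem, can be deduced from standard facts about its lower central series.

\begin{proposition}[Entropy of the Torelli group]\label{torelli}
For $g\geq 3$,
$$\log(g-1)\leq\ent(\cI_g)\leq 3\log g+3 .$$
\end{proposition}

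\begin{proof}
The upper bound follows from Putman's generating set \cite{Pu}, which has at most $57\binom g3$ elements.

For the lower bound, let $\mathfrak t$ be the rational graded Lie algebra of the lower central series of $\cI_g$. Let $\Delta$ be the augmentation ideal of $\mathbb{Q}[\cI_g]$. For any generating set $S$, the ball of radius $\ell$ spans $\mathbb{Q}[\cI_g]/\Delta^{\ell+1}$. By Quillen \cite{Qu}, $\Delta^\ell/\Delta^{\ell+1}$ is the degree $\ell$ part of the enveloping algebra of $\mathfrak t$. It therefore suffices to find $g-1$ elements of degree one that freely generate a Lie subalgebra of $\mathfrak t$, for then $\beta_S(\ell)\geq(g-1)^\ell$.

Let $\mathfrak p$ be the Lie algebra generated by a symplectic basis $a_i,b_i$ of $H_1(\Sigma_g;\mathbb{Q})$ with the single relation $\sum[a_i,b_i]=0$. The Johnson homomorphisms give a Lie algebra map from $\mathfrak t$ to the outer derivations of $\mathfrak p$. Its image in degree one contains the class of each derivation
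$$v\mapsto (x\cdot v)[y,z]+(y\cdot v)[z,x]+(z\cdot v)[x,y];$$
see \cite{Jo,Ha}. Let $D_i$ be this derivation for $(x,y,z)=(a_1,b_1,a_i)$, where $2\leq i\leq g$.

Each $D_i$ descends to the quotient of $\mathfrak p$ by the $b_j$, which is the free Lie algebra on $a_1,\ldots,a_g$. There a nonzero Lie polynomial $u(D_2,\ldots,D_g)$ kills $a_2,\ldots,a_g$ and sends $a_1$ to $[a_1,u(a_2,\ldots,a_g)]\neq 0$. It is not inner, because only $0$ commutes with both $a_2$ and $a_3$. So preimages of $D_2,\ldots,D_g$ are the required elements.
\end{proof}

Several questions remain. The main one is whether $\ent(\Mod_g)$ tends to zero, or whether its size depends on the divisibility of $g-1$. Our construction cannot decide this as it stands. By a theorem of Kulkarni \cite{Ku}, every faithful action of a large symmetric group on $\Sigma_g$, free or not, forces a congruence condition on $g$. The case where $g-1$ is prime seems a natural test, as does that of surfaces with one boundary component, whose mapping class groups have no torsion. There is also a wide gap between Theorem \ref{lower} and Corollary \ref{cor}. Is $\ent(\Mod_g)$ bounded below by a negative power of $\log g$?

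\end{document}
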